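# The singular limit of generic slow-fast systems with three slow variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study slow-fast systems whose layer equation is a gradient system, with any number of fast variables and at most three slow variables. We prove that, for a generic system and almost every initial condition, the solutions converge as $\varepsilon\to0$ to a solution of Takens's constrained differential equation. The convergence holds through any number of jumps, for as long as the limit stays bounded. The jumps do not accumulate, and each starts at an ordinary fold point or at a folded node. The limit never follows an unstable sheet and never meets a cusp, a swallowtail or an umbilic.

*Keywords:* Constrained differential equations, slow-fast systems, canards, catastrophe theory, genericity.

## 1. Introduction

A *slow-fast system* is an equation

$$\varepsilon\dot x=f(x,\alpha,\varepsilon),\qquad \dot\alpha=g(x,\alpha,\varepsilon),\tag{1.1}$$

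where $x\in\mathbb R^n$, $\alpha\in\mathbb R^m$, the maps $f,g$ are $C^\infty$, and $\varepsilon>0$ is small. We assume that $f(x,\alpha,0)=-V_x(x,\alpha)$ for a potential $V$, which is automatic when $n=1$. We write $g(x,\alpha)$ for $g(x,\alpha,0)$. Setting $\varepsilon=0$ gives the *constrained differential equation* (CDE)

$$0=V_x(x,\alpha),\qquad\dot\alpha=g(x,\alpha).\tag{1.2}$$

In the time $t/\varepsilon$ the same limit gives the *layer equation*

$$x'=-V_x(x,\alpha),\qquad\alpha'=0.\tag{1.3}$$

Takens [21] defined the solutions of (1.2) as curves that follow minima of $V(\cdot,\alpha)$ and jump when a minimum disappears. He found the generic local models for $m\le2$, and Jardón-Kojakhmetov and Broer [12] took up the case $m=3$. This program rests on the expectation that solutions of (1.2) describe those of (1.1) for small $\varepsilon$. Here we prove that expectation for generic systems with $m\le 3$.

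**Remark 1.1.** Some restrictions are necessary.

- For $\varepsilon\dot x=ax-x^3$, $\dot a=1$, every solution with $a(0)<0$ follows the repelling branch $x=0$ until $a\approx-a(0)$. So the system must be generic.
- Generic systems with $m\ge2$ can have canards, which also follow unstable sheets. So some initial conditions must be excluded.

Away from degenerate critical points of $V$, convergence is the theorem of Tikhonov [22]; see also [7]. The passage through an ordinary fold goes back to Pontryagin and Mishchenko [16]. Folded nodes and their canards are studied in [2, 6, 15, 20, 23], the cusp in [5, 13], and the hyperbolic umbilic in [14]. These works are local, or assume a limiting orbit of a prescribed kind. Global results are available when $\alpha$ is the time itself [1, 24]. A generic global theory was proposed by Guckenheimer [9]; see also [17]. We know of no earlier convergence theorem for typical orbits of generic systems with $m\ge2$.

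Our main result is Theorem 5.1. It says that for $m\le3$, a generic pair $(V,g)$ and almost every initial point, the solutions of (1.1) converge to a solution of (1.2) globally in time.

Three things prevent this from following by a count of dimensions.

1. An open set of solutions of (1.2) can run into a folded node, which has codimension two. We must show that almost all of them jump there.
2. After such a jump the open set has collapsed to a null set. Later degeneracies can no longer be avoided by moving the initial point.
3. For $m=3$, infinitely many jumps can occur in finite time.

For $n=1$ and $m=2$, the jump in item 1 is part of the accepted picture of folded nodes [6]. We prove it in all dimensions and identify the exceptions. Our proof adapts to the nonlinear problem a device from linear turning point theory, namely a maximum principle for a high derivative [3]. For item 2 we use random perturbations in the spirit of [11], together with Smale's way of breaking saddle connections [18].

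Section 2 recalls what we need from catastrophe theory. Section 3 illustrates items 1 and 3. Section 4 defines the limiting solutions, and Section 5 states and proves the main theorem. The appendices record the standard results that we use.

## 2. Elementary catastrophe theory

Let $\pi(x,\alpha)=\alpha$ and $S_V=\{V_x=0\}$. We denote by $S_{V,min}$, $S_a$ and $B$ the subsets of $S_V$ where, respectively, $V_{xx}\ge0$, $V_{xx}>0$ and $\det V_{xx}=0$. Spaces of smooth maps carry the Whitney $C^\infty$ topology, in which they are Baire spaces.

**Theorem 2.1 (Thom, see [4]).** *Let $m\le3$. For $V$ in a residual set, $S_V$ is an $m$-manifold. Near each point of $B$ there are fibre-preserving coordinates in which $V$ is one of the families below. This holds up to sign, up to a nondegenerate quadratic form in the remaining fast variables, and up to a function of $\alpha$.*

| Name | $V$ | Codimension in $S_V$ |
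|---|---|---|
| Fold | $\frac13x^3+ax$ | 1 |
| Cusp | $\frac14x^4+\frac12ax^2+bx$ | 2 |
| Swallowtail | $\frac15x^5+\frac13ax^3+\frac12bx^2+cx$ | 3 |
| Hyperbolic umbilic | $x^3+y^3+axy+bx+cy$ | 3 |
| Elliptic umbilic | $x^3-3xy^2+a(x^2+y^2)+bx+cy$ | 3 |

Only points of $S_{V,min}$ concern us, and there the quadratic form is positive. The sign matters only for the cusp, whose negative is the *dual cusp*.

Let $B_2$ be the set of fold points whose fibre contains a second point of $B$. By multijet transversality [8], for $V$ in a residual set, $B_2$ is a countable union of submanifolds of dimension at most $m-2$. We call $V$ *generic* if it has this property and those of Theorem 2.1. Its critical points are then isolated in each fibre.

**Lemma 2.1.** *Near a fold, a dual cusp or an umbilic, no fibre contains both a point of $B\cap S_{V,min}$ and a point of $S_a$.*

*Proof.* For the dual cusp, in a fibre that meets $B$ we have $V_x=-(x-x_0)^2(x+2x_0)$. The simple root, if there is one, is a maximum.

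In the other cases the Hessian is affine in the fast variables. So $V$ is convex on the segment joining two points of $S_{V,min}$ in one fibre. Its derivative vanishes at both ends, so $V$ is constant on the segment, and neither end lies in $S_a$. ∎

For the umbilics, compare [12, Proposition 5.1].

## 3. Motivating examples

### 3.1. A funnel

Let $0<\lambda_1<\lambda_2$ and consider

$$\varepsilon\dot x=a-x^2,\qquad\dot a=-2(\lambda_1+\lambda_2)x-2\lambda_1\lambda_2b,\qquad\dot b=1 .$$

On $S_a=\{a=x^2,\ x>0\}$, the CDE multiplied by $2x$ is a linear system in $(x,b)$ with eigenvalues $-2\lambda_1$ and $-2\lambda_2$. Every solution in the sector $0<x<-\lambda_2b$ reaches the origin in finite time.

For $\varepsilon>0$ there are exact solutions $x=-\lambda_it$, $a=\lambda_i^2t^2-\varepsilon\lambda_i$, $b=t$. They continue along the repelling sheet $x<0$. So the limit can fail to be a solution in Takens's sense, even inside the sector.

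### 3.2. Accumulating jumps

Consider the CDE

$$0=x^3+ax+b,\qquad\dot a=1,\qquad\dot b=\beta x+c,\qquad\dot c=0,$$

with $\beta>\frac12$. On $c=0$, put $a=-\rho^2$, $x=\rho Y$ and $s=-\log\rho$. Then

$$\frac{dY}{ds}=\frac{Y(3Y^2-3-2\beta)}{3Y^2-1}.$$

A jump starts at $|Y|=1/\sqrt3$ and lands at $|Y|=2/\sqrt3$. From there the solution returns to $|Y|=1/\sqrt3$ after a fixed increase of $s$. Hence it jumps infinitely often before $a$ reaches $0$. Section 5.3 shows that this behavior survives in generic systems with $m=3$, but only on a null set.

## 4. Constrained differential equations

In this section $m$ and $n$ are arbitrary.

### 4.1. Definitions

A *fast orbit* is an orbit of (1.3). A *slow arc* is a solution of (1.2) in $S_a$, where (1.2) is the smooth equation $\dot x=-V_{xx}^{-1}V_{x\alpha}g$, $\dot\alpha=g$.

A *fold point* is a point of $S_{V,min}$ at which $V$ has the fold form. It is a saddle-node of (1.3) with $n-1$ negative eigenvalues. Exactly one fast orbit leaves it, which we call its *separatrix*.

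Suppose that critical points are isolated in each fibre. Then a bounded fast orbit converges to a critical point. A bounded maximal slow arc of finite duration converges to a point of $B$, because $\alpha(t)$ converges and the limit set of the arc is a connected set of critical points in one fibre.

### 4.2. Desingularization

Multiplying the slow flow by $\det V_{xx}$ gives the *desingularized vector field* [21, 12]

$$\overline X=\big(-\operatorname{adj}(V_{xx})V_{x\alpha}\,g,\ \det(V_{xx})\,g\big).$$

It is smooth and tangent to $S_V$. In $S_a$ its oriented orbits are the slow arcs.

Near a point of $S_{V,min}$ where $V_{xx}$ has corank one, we can eliminate $n-1$ fast variables, by the splitting lemma or on a center manifold. This leaves one fast coordinate $\xi$ and equations $0=F(\xi,\alpha)$, $\dot\alpha=G(\xi,\alpha)$, with $F_\xi<0$ on $S_a$. Put

$$L=F_\xi,\qquad v=F_\alpha G .$$

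Then $L\dot\xi+v=0$, and up to a positive factor $\overline X=v\,\partial_\xi-LG\,\partial_\alpha$. Along this field,

$$\frac{d}{d\tau}\binom vL=J\binom vL,\qquad J=\begin{pmatrix}v_\xi&-v_\alpha G\\ L_\xi&-L_\alpha G\end{pmatrix}.\tag{4.1}$$

The points of $N=\{v=L=0\}\cap S_V$ are equilibria, and their nonzero eigenvalues are those of $J$. Where $\det J\ne0$, the set $N$ is a submanifold of codimension two in $S_V$.

**Definition 4.1.** A fold point $q$ is a *jump point* if $v(q)\neq0$. It is a *folded node* if $v(q)=0$ and $J(q)$ has two negative eigenvalues. We write these as $-2\lambda_1\ge-2\lambda_2$ and put $\nu=\lambda_2/\lambda_1$. The node is *nonresonant* if $\nu\notin\mathbb N$.

The stable manifold of a nonresonant folded node is a smooth surface. By Sternberg's theorem [19] it has smooth coordinates in which the field is

$$-2\lambda_1y_1\partial_{y_1}-2\lambda_2y_2\partial_{y_2}.\tag{4.2}$$

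The orbits on $\{y_2=0\}$ are the weak *singular canards*, and those on $\{y_1=0\}$ are the strong ones.

### 4.3. Regular solutions

**Definition 4.2.** A slow arc *ends regularly* if it reaches a jump point, or if it reaches a nonresonant folded node and is not a singular canard.

**Definition 4.3.** The *regular solution* $\Gamma_z$ starting at $z\in\mathbb R^{n+m}$ is built as follows.

1. Follow the fast orbit of $z$.
2. If the current fast orbit converges to a point of $S_a$, follow the slow arc from that point.
3. If this arc ends regularly, follow the separatrix of its endpoint and return to 2.

The procedure continues as long as these rules apply. Fast orbits take no time, and the separatrices followed are the *jumps*.

Thus $\Gamma_z$ is a solution in Takens's sense whose jumps are selected by (1.3).

Let $\mathcal O(R,T)$ be the set of triples $(V,g,z)$ for which $\Gamma_z$, after finitely many jumps, reaches a point of norm greater than $R$ or a time greater than $T$. We call $\Gamma_z$ *complete* if $(V,g,z)\in\mathcal O(R,T)$ for all $R$ and $T$. A bounded complete solution is therefore defined for all $t\ge0$ and has finitely many jumps in each bounded time interval.

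**Proposition 4.1.** *Compact initial parts of $\Gamma_z$ with finitely many jumps persist, and vary continuously, under small changes of $z$ and $C^\infty_{loc}$-small changes of $(V,g)$. In particular, $\mathcal O(R,T)$ is open.*

*Proof.* Compact pieces of orbits persist. So does convergence of a fast orbit to a point of $S_a$. So does arrival at a jump point, where $\overline X$ is transverse to $B$.

Suppose that fold points $q_j$ of perturbed systems tend to $q$. Consider the points where their separatrices leave a small ball around $q$. Any accumulation point of these has a backward orbit inside the closed ball, so it lies on the separatrix of $q$. Hence separatrices vary continuously.

Now let an arc end regularly at a folded node $q$. The manifold $N$ is normally attracting near $q$, so it persists together with its stable foliation (Appendix B). The perturbed arcs converge to nonresonant folded nodes near $q$, at a uniform exponential rate in $\tau$. Hence their arrival times vary continuously. They are not strong canards, since strong stable manifolds vary continuously.

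It remains to exclude the weak canards. On the stable surfaces take coordinates $(u_1,u_2)$ that diagonalize the linear part and vary continuously with the data. Let $k=\lfloor\nu\rfloor$, and let $u_2=\phi(u_1)$ be the Taylor polynomial of degree $k$ of the weak canards. Its coefficients are found recursively with divisors $\lambda_2-i\lambda_1\ne0$, so they vary continuously. The function $\tilde u=u_2-\phi(u_1)$ satisfies

$$\frac{d\tilde u}{d\tau}=\big(-2\lambda_2+O(|u|)\big)\tilde u+O(|u_1|^{k+1}).$$

Since $k+1>\nu$, the limit of $e^{2\lambda_2\tau}\tilde u$ as $\tau\to\infty$ exists and is continuous in the data. By (4.2) it vanishes exactly on the weak canards. So it stays nonzero. ∎

## 5. The singular limit of generic systems with three parameters

### 5.1. Main theorem

**Theorem 5.1.** *Let $m\le3$ and let $n$ be arbitrary. There is a residual set of pairs $(V,g)$ for which the following holds.*

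1. *The points $z$ for which $\Gamma_z$ is complete form a residual subset of $\mathbb R^{n+m}$ of full Lebesgue measure.*
2. *Let $z$ be such a point. Let (1.1) be any smooth system that reduces to $(V,g)$ at $\varepsilon=0$, and let $(x_\varepsilon,\alpha_\varepsilon)$ be solutions whose initial points tend to $z$. Suppose that $\Gamma_z=(x,\alpha)$ is defined beyond a time $T>0$ that is not a jump time. Then, as $\varepsilon\to0$:*
   - *$\alpha_\varepsilon\to\alpha$ uniformly on $[0,T]$;*
   - *$x_\varepsilon\to x$ uniformly on compact subsets of $(0,T]$ that contain no jump time;*
   - *the orbits over $[0,T]$ converge in Hausdorff distance to that of $\Gamma_z$, fast orbits included.*

**Remark 5.1.** The exceptional sets depend only on $V$ and $g(\cdot,\cdot,0)$, and not on the terms of order $\varepsilon$ in (1.1). The only points of $B$ that a typical limit meets are jump points and folded nodes.

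**Remark 5.2.** The proof of part 2 works for every $m$. The restriction $m\le3$ enters through Theorem 2.1 and Lemmas 5.1 and 5.2. We do not know whether part 1 holds for every $m$.

### 5.2. Geometry of the slow flow near the singular set

In this subsection and the next, $m\le3$ and all points considered lie in $S_{V,min}$. In the coordinates of Theorem 2.1 we write $g=(g_a,g_b,g_c)$. Manifolds of negative dimension are empty.

**Definition 5.1.** A pair $(V,g)$ is *generic* if $V$ is generic and the following hold.

- **(G1)** $g\ne0$ on $B$. The function $v$ vanishes transversally on the manifolds of folds, cusps and swallowtails, and on those that make up $B_2$.
- **(G2)** At fold points with $v=0$, the matrix $J$ is not nilpotent. Those where $\det J=0$, or where the ratio of the eigenvalues is a positive integer, lie in countably many manifolds of dimension at most $m-3$.
- **(G3)** At a *folded cusp*, that is, a cusp or dual cusp with $v=0$, we have $\det J\ne0$. This implies $g_a\ne0$. Moreover $\beta:=\partial_xg_b/g_a\ne\frac12$.
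- **(G4)** At umbilics, $g_bg_c\ne0$.

Generic pairs are dense. To see this, fix a generic $V$. At a point of corank one, $v$ is a nonzero linear function of the value of $g$. When $g\neq0$, the two entries in the first row of $J$ can be varied freely through the first derivatives of $g$. At a fold $L_\xi\ne0$, so the trace and determinant of $J$ can be varied independently. At a folded cusp $L_\xi=0$ and $\det J$ is a nonzero multiple of $g_a(g_a+\partial_xg_b)$. Thom's transversality theorem for the 1-jet of $g$ along the strata of $B$ now gives (G1)–(G4).

Folded cusps occur only for $m=3$, and there are countably many. Swallowtails have $v\neq 0$.

**Lemma 5.1.** *Let $(V,g)$ be generic. Let $W_1$ be the set of points of $S_a$ whose slow arc reaches $B$ in finite time, either irregularly or at a point of $B_2$. Then $W_1$ is null in $S_a$.*

*Proof.* Let $q$ be the endpoint of such an arc, reached at $t=0$.

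*Suppose that $\overline X(q)\ne0$.* Then $q$ is a cusp, a swallowtail or a point of $B_2$. The arc lies on an orbit of $\overline X$ through one of countably many manifolds of dimension at most $m-2$. Such orbits fill a null set.

*Suppose that $q$ has corank one and $\overline X(q)=0$.* Then $q\in N$, and the arc converges to $q$ as $\tau\to\infty$. The eigenvalues of $J(q)$ are real, since otherwise (4.1) would force $L$ to change sign. There are three cases.

- *One eigenvalue is positive.* The orbits converging to such equilibria eventually lie in countably many center-stable manifolds of positive codimension. They fill a null set.
- *Both eigenvalues are negative.* A neighborhood of $q$ is $C^1$-foliated by the stable surfaces of the points of $N$. By (G1) and (G2), almost every point of $N$ near $q$ is a nonresonant folded node outside $B_2$. In the stable surface of such a node, the singular canards form a null set. Fubini's theorem applies.
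- *One eigenvalue is negative and one is zero.* By (G2) and (G3), $m=3$ and $q$ is one of countably many fold points. By (G1), $dv$ and $dL$ are independent at $q$, so $N$ is a curve. It lies in a two-dimensional center manifold $W^c$. Let $\varphi$ be a defining function of $N$ in $W^c$. Then $(v,L)=\varphi\cdot(v_1,L_1)$ on $W^c$, with $(v_1,L_1)(q)\ne0$. Since $g(q)\ne0$, the field $\overline X|W^c$ is $\varphi$ times a nonvanishing field. Hence the orbits in $W^c$ that converge to $q$ lie on one curve. All orbits converging to $q$ eventually lie in the surface formed by the strong stable fibres over this curve.

*Suppose that $q$ is an umbilic.* Along the arc, $(a,b,c)=t\,g(q)+o(t)$ as $t\to0^-$.

At an elliptic umbilic, points of $S_a$ satisfy $9(x^2+y^2)<a^2$. Thus $b,c=O(a^2)=O(t^2)$, contradicting (G4).

At a hyperbolic umbilic, $b=-3x^2-ay\le o(|t|)$ and $c=-3y^2-ax\le o(|t|)$. So $g_b$ and $g_c$ are nonnegative at $q$, and by (G4) they are positive. In the coordinates $(x,y,a)$ on $S_V$, the linear part of $\overline X$ is a positive multiple of

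$$(ag_c-6yg_b)\,\partial_x+(ag_b-6xg_c)\,\partial_y .$$

It has the positive eigenvalue $6\sqrt{g_bg_c}$, so the center-stable manifold argument applies. ∎

### 5.3. Accumulation of jumps

Call a jump *simple* if it starts at a jump point $q$ and the vector $g$ at its landing point is transverse to the $\pi$-image of the fold manifold near $q$.

**Lemma 5.2.** *Let $(V,g)$ be generic. Suppose that a regular solution stays bounded and makes infinitely many jumps in finite time. Then it converges to a folded cusp, and all but finitely many of its jumps are simple. The set $W_2$ of points of $S_a$ whose regular solution behaves in this way, with simple jumps only, is null in $S_a$.*

*Proof.* Let the jumps accumulate at $t=0$. Since $\dot\alpha$ is bounded, $\alpha(t)$ converges.

Along slow arcs, $\frac d{dt}V=V_\alpha g$ is bounded. Along jumps $V$ decreases. So the decreases have a finite sum. A noncritical limit point of the path would force infinitely many decreases bounded away from zero. Hence the limit set of the path, jumps included, is a connected set of critical points in one fibre. It is a single point $q\in B$.

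By Lemma 2.1, $q$ is a cusp or a swallowtail. In the coordinates of Theorem 2.1 we have $\alpha(t)=t\,g(q)+o(t)$. Degenerate critical points satisfy $b=O(|a|^{3/2})$ for the cusp, and $c=O(a^2+|b|^{4/3})$ for the swallowtail. Evaluating these relations at the jump times gives $v(q)=0$. So $q$ is a folded cusp.

Jumps occur only for $a<0$, so $g_a(q)>0$. Divide $g$ by $g_a$, so that $\dot a=1$. On $S_a$ we then have

$$(3x^2+a)\dot x=-(x+g_b),\qquad g_b=\beta x+O(|a|+|c|+x^2).$$

Put $a=-\rho^2$, $x=\rho Y$, $c=\rho\zeta$ and $s=-\log\rho$. For bounded $Y$,

$$\frac{dY}{ds}=\frac{Y(3Y^2-3-2\beta)+O(\rho+|\zeta|)}{3Y^2-1},\qquad\frac{d\zeta}{ds}=\zeta+2\rho g_c,\qquad\frac{d\rho}{ds}=-\rho,$$

with error terms smooth in $(\rho,Y,\zeta)$. Our solution has $c=O(|a|)$, so $\zeta=O(\rho)$. A jump fixes $(\rho,\zeta)$ and sends $Y=\pm1/\sqrt3$ to $Y=\mp2/\sqrt3$.

If $\beta<\frac12$, then $|Y|$ is increasing whenever $|Y|=2/\sqrt3$ and $\rho$ is small. After one late jump the solution could never reach a fold again. Hence $\beta>\frac12$, by (G3).

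The numerator of $dY/ds$ then has the sign of $-Y$ throughout $1/\sqrt3\le|Y|\le2/\sqrt3$, for small $(\rho,\zeta)$. So all late jumps are simple.

Using $Y$ as the independent variable, we see that the return map to $\{Y=2/\sqrt3\}$ is a local diffeomorphism of the $(\rho,\zeta)$-plane fixing the origin. Its linear part is triangular, with eigenvalues $e^{-s_0}$ and $e^{s_0}$, where $s_0>0$ is the return time in $s$ at $\rho=\zeta=0$. Our solution therefore eventually lands on the stable curve of this saddle.

Finally, arrival at a jump point defines a submersion from a neighborhood of the initial point onto the fold manifold. A simple jump maps the fold manifold, locally diffeomorphically, onto a transversal to the slow flow. So $W_2$ is contained in countably many preimages of curves under submersions onto surfaces. ∎

### 5.4. Passage through folds and folded nodes

Here $m$ and $n$ are again arbitrary. The symbol $o(1)$ refers to $\varepsilon\to0$.

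**Proposition 5.1.** *Let the slow arc $\gamma:[-\delta,0)\to S_a$ end regularly at $q$ at time $0$. Let $\gamma_\varepsilon$ be solutions of (1.1) with $\gamma_\varepsilon(-\delta)\to\gamma(-\delta)$. For each point $z'$ of the separatrix close enough to $q$, there are times $t_\varepsilon\to0$ with $\gamma_\varepsilon(t_\varepsilon)\to z'$. Moreover, $\gamma_\varepsilon([-\delta,t_\varepsilon])$ converges to the union of $\gamma$ and the separatrix from $q$ to $z'$.*

*Proof.* By Tikhonov's theorem we may shrink $\delta$, and $\gamma_\varepsilon\to\gamma$ uniformly on compact subsets of $[-\delta,0)$. By Appendix B we may replace $\gamma_\varepsilon$ by a solution on a center manifold, at distance $o(1)$. It satisfies

$$\varepsilon\dot\xi=F(w),\qquad\dot\alpha=G(w),\qquad w=(\xi,\alpha,\varepsilon),$$

where $F$ and $G$ have any prescribed finite smoothness. We regard $L$ and $v$ as functions of $w$.

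Place $q$ at the origin. After a linear change of $\xi$ we have

$$F_{\xi\xi}(0)=-2,\qquad F_{\xi\alpha}(0)=0 .$$

The separatrix is then $\{\xi<0,\ \alpha=0\}$. For each small fixed $\rho'>0$ we have $F<0$ at $\xi=\rho'$ when $(\alpha,\varepsilon)$ is small. So at times $t=o(1)$ we have $\alpha=o(1)$ and $\xi\le o(1)$. It suffices to prove that, for small fixed $\rho>0$, the coordinate $\xi$ reaches $-\rho$ at a time $o(1)$.

**Jump point.** Let $h(\alpha,\varepsilon)$ be the local maximum of $F$ in $\xi$. Near the origin, $\dot h$ is close to $v(0)\ne0$. This number is negative, since $h$ decreases to $0$ along $\gamma$. Hence $h\le-\sqrt\varepsilon$ from a time $o(1)$ on. Then $\dot\xi\le-\varepsilon^{-1/2}$, which proves the claim.

**Folded node.** Put $p=\dot\xi$. Differentiation gives

$$\varepsilon\dot p=Lp+v,\qquad\dot L=A(w,p),\qquad\varepsilon\ddot p=L\dot p+Q(w,p),\tag{5.1}$$

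where $A=F_{\xi\xi}p+F_{\xi\alpha}G$ and $Q=Ap+v_\xi p+v_\alpha G$.

The trace and determinant of $J(0)$ give $v_\xi(0)=-2(\lambda_1+\lambda_2)$ and $(v_\alpha G)(0)=-2\lambda_1\lambda_2$. Therefore

$$A(0,p)=-2p,\qquad Q(0,p)=-2(p+\lambda_1)(p+\lambda_2).$$

Set $r=p+\lambda_1$ and $k=\lfloor\nu\rfloor$.

Let $p_0=-v/L$ be the value of $\dot\xi$ along $\gamma$. The arc is tangent to the weak eigenvector, on which $v=\lambda_1L\neq0$. Hence $p_0(t)\to-\lambda_1$ as $t\to0^-$. In the coordinates (4.2) we have $|y_1|\asymp|t|$ and $|y_2|\asymp|t|^\nu$. Since $k<\nu<k+1$, Taylor's formula shows that $\gamma^{(k+1)}$ is unbounded. As $\dot\alpha=G$, it follows that

$$p_0^{(k)}\ \text{ is unbounded as }t\to0^-.\tag{5.2}$$

We shall show that $p$ cannot stay near $-\lambda_1$ past the node, because the limit would then contradict (5.2). We then show that leaving $-\lambda_1$ leads to a jump.

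*Step 1: derivative estimates.* Write $p_j=p^{(j)}$. We first note the following fact.

> **(E)** If $p$ is bounded and $|L|$ is bounded below on an interval, then $p_1,\dots,p_k$ are bounded on compact subsets of its interior, uniformly in $\varepsilon$.

Indeed, (5.1) gives $\varepsilon\dot p_{j+1}=Lp_{j+1}+(\text{terms in }w,p,\dots,p_j)$. If $p,\dots,p_j$ are bounded, the mean value theorem gives points near both ends where $p_{j+1}$ is bounded. We integrate from there, forward if $L<0$ and backward if $L>0$.

We claim that for every small $\eta>0$ there is $C$ with the following property.

> **(D)** If $0<\ell\le1$, $L(0)=0$, and $|w|,|r|\le\eta$ on $[-2\ell,2\ell]$, then $|p_k|\le C\ell^{-k}$ on $[-\ell,\ell]$.

Here $L(0)$ means the value at $t=0$. Take $\eta<\lambda_1/2$ so small that $\lambda_1\le A\le3\lambda_1$ for $|w|,|r|\le\eta$. Rescale $t$ and $L$ by $\ell$, and put $\hat\varepsilon=\varepsilon/\ell^2$. The last two equations of (5.1) keep their form, with $\hat\varepsilon$ in place of $\varepsilon$, and $\dot w=\ell\,(p,G,0)$. Since $|L|\ge\lambda_1|t|$, fact (E) bounds $p_k(\pm1)$, uniformly in $\ell$ and $\hat\varepsilon$.

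Differentiating $k$ times gives

$$\hat\varepsilon\ddot p_k=L\dot p_k+(kA+Q_p)\,p_k+R_k .$$

The coefficient $kA+Q_p$ equals $2\lambda_1(k+1-\nu)+O(\eta)$. So it is at least $c_0=\lambda_1(k+1-\nu)>0$ for small $\eta$. The remainder $R_k$ is a sum of bounded functions times monomials $p_{j_1}\cdots p_{j_i}$, possibly empty, with all $1\le j_l<k$ and $\sum j_l\le k$.

Let $M=\max_{[-1,1]}|p_k|$. The interpolation inequality for $r$ gives $|p_j|\le C\eta^{1-j/k}(1+M)^{j/k}$ for $1\le j<k$. Thus every nonempty monomial is at most $C\eta^{1/k}(1+M)$, with $C$ independent of $\eta$. If $M$ is attained at an interior point, the maximum principle gives

$$c_0M\le|R_k|\le C+C\eta^{1/k}(1+M).$$

For small $\eta$ this bounds $M$ and proves (D).

Fix such an $\eta$, also with $\eta<\lambda_2-\lambda_1$. Shrink $\delta$ so that $|\gamma|$ and $|p_0+\lambda_1|$ are less than $\eta/2$.

*Step 2: reaching the fold.* On compact subsets of $(-\delta,0)$, the first equation of (5.1) gives $p\to p_0$, and (E) bounds $\dot p$. Choose $\delta_\varepsilon\to0$ so slowly that $\gamma_\varepsilon-\gamma$ and $p-p_0$ tend to $0$ uniformly on $[-\delta/2,-\delta_\varepsilon]$, and that $L<0$ and $\varepsilon\dot p^2\to0$ at $t=-\delta_\varepsilon$. Define

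$$E=\tfrac12\varepsilon\dot p^2+U,\qquad U=-\int_{-\lambda_1}^pQ(w,p')\,dp'=(\lambda_2-\lambda_1)r^2+\tfrac23r^3+O(|w|).$$

While $|w|,|r|\le\eta$, we have $\dot E\le L\dot p^2+C$ and $\dot L\ge\lambda_1$.

Start at $-\delta_\varepsilon$, and continue as long as these bounds hold and $L\le0$. This lasts a time $o(1)$, during which $w=o(1)$ and $E\le o(1)$. So $r=o(1)$ throughout, and the interval ends with $L=0$.

Move the origin of time to that instant, a shift of size $o(1)$. Then $p-p_0\to0$ uniformly on $[-\delta/3,0]$, and $\varepsilon\dot p(0)^2\to0$.

Let $T=T_\varepsilon$ be the first positive time at which $|w|$ or $|r|$ equals $\eta$. On $[0,T]$ we have $0\le L\le3\lambda_1t$, so

$$\dot E\le 6\lambda_1\,\frac t\varepsilon\,(E-U)+C.$$

By Gronwall's inequality, $E\le o(1)$ for $t\le\min(T,K\sqrt\varepsilon)$, for every fixed $K$. Hence $T/\sqrt\varepsilon\to\infty$.

*Step 3: $T\to0$.* Otherwise (D) applies with a fixed $\ell$ along a sequence $\varepsilon\to0$. In the limit, $p_0^{(k)}$ is bounded on $[-\ell,0)$, contradicting (5.2). So $T\to0$. In particular $w(T)\to0$ and $r(T)=\pm\eta$.

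*Step 4: the state at time $T$.* Rescale as in Step 1 with $\ell=T/2$, so that $\hat\varepsilon\to0$. By (D) and (E), every subsequence has a further subsequence along which $r$ converges locally uniformly on $[-1,2)$ to some $\hat r$. This function is $C^{k-1,1}$ on $[-1,1]$ and vanishes on $[-1,0]$. Hence $\hat r=O(t^k)$.

On $(0,2)$ it is locally Lipschitz and satisfies the limit of (5.1):

$$\hat L\,\frac{d\hat r}{dt}=2\hat r\,(\hat r+\lambda_2-\lambda_1),\qquad\hat L(t)=2\int_0^t(\lambda_1-\hat r).$$

Thus $d\hat r/dt=\big((\nu-1)/t+O(1)\big)\hat r$ near $0$. Either $\hat r\equiv0$ or $|\hat r|\asymp t^{\nu-1}$. Since $\nu-1<k$, we conclude that $\hat r\equiv0$. In the original scale this gives

$$L(T)=(2\lambda_1+o(1))\,T .$$

Write $v=Z(\alpha,\varepsilon)+\mu(w)L$, which is possible because $L_\xi\ne0$. Then

$$\varepsilon\dot p=L\,(p+\mu)+Z.\tag{5.3}$$

At $w=0$ we have $\mu=\lambda_1+\lambda_2$ and $Z_\alpha G=-2\lambda_1\lambda_2$. At $t=0$ we have $Z=\varepsilon\dot p=o(\sqrt\varepsilon)=o(T)$.

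As long as $p\ge-\lambda_2-\eta$ and $0\le t=o(1)$, the coordinate $\xi$ is bounded below by $-o(1)$, so $w=o(1)$. Therefore

$$\mu=\lambda_1+\lambda_2+o(1),\qquad Z=-(2\lambda_1\lambda_2+o(1))\,t+o(T).\tag{5.4}$$

In the time $\sigma=T(t-T)/\varepsilon$, on bounded intervals, (5.3) becomes $dr/d\sigma=2\lambda_1r+o(1)$. Hence

$$r=\pm\eta e^{2\lambda_1\sigma}+o(1).$$

*Step 5: $p$ reaches $-\lambda_2-\eta$ at a time $o(1)$.* For the minus sign this is now clear. For the plus sign, fix a large constant $P$ and put $\theta=6\lambda_1\lambda_2/P$. Then $p$ reaches $P$ at a time $T(1+o(1))$, when $L\le3\lambda_1T$.

By (5.4), $Z\le-\lambda_1\lambda_2T$ from now on, and $Z\ge-5\lambda_1\lambda_2T$ until time $2T$. Also $\dot L\le-p$ whenever $p\ge1$. The solution now passes through three phases.

- While $L\ge\theta T$ and $t\le 2T$, equation (5.3) keeps $p\ge P$. So $L$ falls to $\theta T$ within a time $3\lambda_1T/P$, hence before $2T$.
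- Next, while $p\ge1$, we have $\dot L\le-1$. Once $L\le0$, we have $\varepsilon\dot p\le Lp$. Since $p=F/\varepsilon=O(1/\varepsilon)$, the value $p=1$ is reached within a time $\theta T+O(\sqrt{\varepsilon\log(1/\varepsilon)})$. At that moment $L\le\theta T$.
- Finally, while $-\lambda_2-\eta\le p\le1$, both $\dot L$ and the positive quantity $p+\mu$ are bounded independently of $P$. During a further time $\theta T$, equation (5.3) gives $\varepsilon\dot p\le(C\theta-\lambda_1\lambda_2)T\le-\frac12\lambda_1\lambda_2T$, provided $P$ is large. So $p$ reaches $-\lambda_2-\eta$ within a time $O(\varepsilon/T)=o(T)$.

*Step 6: exit.* If $\rho$ is small, there is $c_1>0$ such that $A\ge c_1$ and $Q\le-c_1$ whenever $|w|\le2\rho$ and $p\le-\lambda_2-\eta$.

When $p$ first reaches $-\lambda_2-\eta$, we have $\dot p\le0$ and $L=o(1)$. From then on $p$ decreases, because $\dot p=0$ implies $\varepsilon\ddot p=Q<0$. Hence $\dot L\ge c_1$, and $L\ge0$ after a time $o(1)$. Then (5.1) gives $\varepsilon\ddot p\le-c_1$. So $\xi$ reaches $-\rho$ after a further time $O(\varepsilon^{1/3})$. ∎

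### 5.5. Proof of the main result

Part 2 of Theorem 5.1 follows by applying Tikhonov's theorem and Proposition 5.1 alternately, once for each jump. We prove part 1.

**Reduction to density.** For positive integers $R,T,j$, consider the pairs $(V,g)$ for which

$$\{z:\ |z|\le j,\ (V,g,z)\notin\mathcal O(R,T)\}$$

has measure less than $1/j$. They form an open set, by Proposition 4.1 and the inner regularity of Lebesgue measure. If all these open sets are dense, their intersection is the required residual set. Indeed, for a pair in the intersection, each section of $\mathcal O(R,T)$ is open and of full measure.

It is therefore enough to approximate a generic pair $(V,g)$ by pairs for which almost every $\Gamma_z$ is complete.

**A family of perturbations.** Consider the balls $D\subset\mathbb R^{n+m}$ with rational center and radius.

- If $\overline D\cap B=\emptyset$, choose a countable dense set of perturbations of $g$ with compact support in $D$.
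- If $\overline D\cap S_V=\emptyset$, do the same for $V$.

List all these perturbations as $\phi_1,\phi_2,\dots$, and put

$$(V_\omega,g_\omega)=(V,g)+\sum_j\omega_j\phi_j,\qquad\omega\in\Omega=[-1,1]^{\mathbb N}.$$

Give $\Omega$ the product of the uniform probability measures. Multiply the $\phi_j$ by positive constants so small that:

- the series converges in $C^\infty_{loc}$, uniformly in $\omega$;
- its sum lies in a prescribed Whitney neighborhood of $(V,g)$;
- $|\partial_x(V_\omega-V)|\le\frac12|V_x|$.

Then $V_\omega$ has the same critical set as $V$, and the same jets along it. Likewise $g_\omega$ has the same jets as $g$ along $B$. The sets $S_a$, $B$, $B_2$ and conditions (G1)–(G4) are thus unchanged. So Lemmas 5.1 and 5.2 hold for every $\omega$, with the normal form coordinates of $V$.

Fix $R$, $T$ and a point $z\notin S_V$ with $\pi(z)\notin\pi(B)$. Almost every $z$ qualifies. We claim that

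$$(V_\omega,g_\omega,z)\in\mathcal O(R,T)\quad\text{for almost every }\omega.\tag{5.5}$$

By Fubini's theorem, (5.5) implies that for almost every $\omega$, almost every $\Gamma_z$ is complete. This will finish the proof.

If the inclusion in (5.5) fails for some $\omega$, then $\Gamma_z$ is bounded, has finite duration, and does one of the following.

- **(a)** Its last piece is a fast orbit converging to a nondegenerate critical point that is not a minimum.
- **(b)** Its last slow arc ends irregularly or at a point of $B_2$.
- **(c)** It makes infinitely many jumps.

We cover the corresponding values of $\omega$ by countably many sets and show that each is null. By Proposition 4.1, the conditions defining these sets give Borel sets or projections of Borel sets. So they are measurable.

**Cases (b) and (c).** Select one slow arc, say the $i$-th. In case (b) take the last one. In case (c) take one after which all jumps are simple, using Lemma 5.2.

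No two slow arcs of $\Gamma_z$ meet, since otherwise the solution would be eventually periodic and hence complete. The arcs can accumulate only at a point of $B$. So there are a ball $D$ with $\overline D\cap B=\emptyset$ and a rational time $t_1$ on the $i$-th arc such that:

- the $i$-th arc passes through $D$ before time $t_1$;
- $\overline D$ meets neither the earlier arcs nor the slow part of the solution from time $t_1$ on.

Let $\gamma_\omega(t)$ denote the position at time $t$. Then $\gamma_\omega(t_1)$ belongs to the set $W_1\cup W_2$ of the system $(V_\omega,g_\omega)$.

A perturbation $\phi$ of $g$ supported in $D$ changes $\alpha(t_1)$, to first order, by

$$\int\Phi(t)\,\phi(\gamma_\omega(t))\,dt,$$

where $\Phi(t)$ is the invertible transition matrix of the slow flow from $t$ to $t_1$. The arc is embedded, so these integrals fill $\mathbb R^m$. Hence there is a finite set $I$ of indices of perturbations of $g$ supported in $D$ such that $\omega_I\mapsto\gamma_\omega(t_1)$ is a submersion at the given $\omega$.

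There are countably many labels $(i,D,t_1,I)$. Fix one, and fix the coordinates $\omega_j$ with $j\notin I$. For all values of $\omega_I$ that carry this label, the solution is the same up to the start of the $i$-th arc. After $t_1$ its slow part avoids $\overline D$. So $\gamma_\omega(t_1)$ lies in the set $W_1\cup W_2$ of the single system with $\omega_I=0$.

That set is null, by Lemmas 5.1 and 5.2. The submersion property shows that these values of $\omega_I$ form a null set. By Fubini's theorem, so do all $\omega$ with this label.

**Case (a).** Let the last fast orbit $x(\tau)$ be the $i$-th. It is disjoint from the earlier fast orbits, since those converge to minima. Choose a ball $D$ that it crosses, such that $\overline D$ avoids $S_V$, the point $z$ and the earlier fast orbits.

The orbit lies in a stable manifold of positive codimension in its fibre. So the adjoint variational equation has a nonzero solution $\psi(\tau)$ normal to this manifold. In particular $\psi\perp x'$. A perturbation $\phi$ of $V$ supported in $D$ displaces the orbit in the direction $\psi$, to first order, by

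$$-\int\big\langle\psi(\tau),\phi_x(x(\tau),\alpha)\big\rangle\,d\tau .$$

Since $\psi\perp x'$, we can choose $\phi$ to vanish on the orbit and to satisfy $\phi_x=\chi(\tau)\psi(\tau)$ there, with a bump function $\chi\ge0$. The integral is then nonzero. By density it is nonzero for some $\phi_j$ supported in $D$.

Fix the label $(i,D,j)$ and all coordinates of $\omega$ except $\omega_j$. For all values of $\omega_j$ with this label, the $i$-th fast orbit starts at the same point. We parametrize it from a fixed point preceding $D$.

Its fibre contains countably many critical points. Each nondegenerate one has a local stable manifold that avoids $\overline D$ and is independent of $\omega_j$. The orbit lies in one of these manifolds at some integer time. For a given manifold and time, the nonvanishing integral makes each such $\omega_j$ isolated. So only countably many values of $\omega_j$ occur, and Fubini's theorem applies again.

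This proves (5.5), and with it Theorem 5.1. ∎

## Appendix A. Tikhonov's theorem

Suppose that the fast orbit of $z$ converges to $e\in S_a$, and that the slow arc $(x,\alpha)$ starting at $e$ is defined on $[0,t_1]$. Let $(x_\varepsilon,\alpha_\varepsilon)$ be solutions of (1.1) whose initial points tend to $z$. Then $\alpha_\varepsilon\to\alpha$ uniformly on $[0,t_1]$, and $x_\varepsilon\to x$ uniformly on $[\delta,t_1]$ for every $\delta>0$. The orbits converge to the union of the fast orbit and the slow arc [22, 7].

## Appendix B. Invariant manifolds

Let $q$ be an equilibrium of a smooth vector field. We use the following facts [7, 10].

1. If some eigenvalue has positive real part, the orbits that remain near $q$ lie in a $C^1$ center-stable manifold of positive codimension.
2. Otherwise, for each finite $k$ there is a $C^k$ center manifold containing all nearby equilibria. A neighborhood of $q$ has an invariant $C^1$ foliation by strong stable leaves based on it. Orbits starting in one leaf approach each other exponentially, with uniform constants, as long as they remain near $q$.
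3. If the center manifold consists of equilibria, each leaf is the smooth stable manifold of its base point. Among vector fields with such a manifold of equilibria, the base point map and the leaves vary continuously, the leaves in every $C^k$ topology.

In Proposition 5.1 we apply fact 2 to (1.1) in the fast time, with the equation $\varepsilon'=0$ adjoined. The function $\varepsilon$ is constant on the leaves. The point $\gamma(-\delta)$ lies on the center manifold, so $\gamma_\varepsilon(-\delta)$ is at distance $o(1)$ from its base point.
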